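# Stability of the Euclidean Onofri inequality, with optimal dependence on the dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We add a remainder term to the Euclidean Onofri inequality of del Pino and Dolbeault in every dimension $d\ge2$. The deficit is equivalent to the distance to the optimal functions, measured in the Sobolev–Orlicz energy of the inequality itself. The best stability constant has exact order $(\log d)/d$. In the Hellinger distance, stability holds with a constant independent of the dimension.

*Keywords:* Onofri inequality; stability; optimal constants; spectral gap; polarization; logarithmic Sobolev inequality

*Mathematics Subject Classification (2020):* 26D10; 46E35; 39B62

## 1. Introduction and main results

The inequality of Onofri [18], transported from the sphere to the plane, bounds an exponential integral by the Dirichlet energy. Del Pino and Dolbeault [9] found its counterpart in every dimension $d\ge2$. Let $\omega$ be the volume of the unit ball of $\mathbb R^d$, and set
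$$q=\frac d{d-1},\qquad \mu(x)=\frac1{\omega\,(1+|x|^q)^d},\qquad U=\log\mu,\qquad \kappa=\frac1{(d-1)\,\omega\,(dq)^d}.$$
We identify densities with measures, so that $\mu$ is a probability measure. Define
$$\mathsf R_d(X,Y)=|X+Y|^d-|X|^d-d\,|X|^{d-2}X\cdot Y,\qquad E(u)=\kappa\int_{\mathbb R^d}\mathsf R_d(\nabla U,\nabla u)\,dx .$$
In the notation of [9], $E(u)=\alpha_d\int\mathsf H_d(x,\nabla u)\,dx$. The main theorem of [9] states that
$$\delta(u):=E(u)+\int u\,d\mu-\log\int e^u\,d\mu\ \ge\ 0\qquad\text{for all }u\in C_c^\infty(\mathbb R^d),\tag{1.1}$$
and that $\kappa$ cannot be lowered.

Our aim is to determine the size of the deficit $\delta(u)$. Several other aspects of (1.1) are understood. A transport approach is given in [1], a weighted version in [15], and the natural weighted Sobolev space $W_\mu$, in which $C_c^\infty$ is dense, in [5]. Building on Esposito's classification [12], Borgia, Cingolani, Fiñana and Mancini [4] recently settled the equality cases. Put
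$$\rho=\frac{e^u\mu}{\int e^u\,d\mu},\qquad \mathcal M=\Big\{\nu_{\lambda,y}=\lambda^{-d}\mu\big(\tfrac{\cdot-y}\lambda\big):\ \lambda>0,\ y\in\mathbb R^d\Big\}.$$
They show that $\delta(u)=0$ exactly when $\rho\in\mathcal M$, and that $\delta$ is unchanged when $u$ is replaced by
$$u_{\lambda,y}(x)=u(\lambda x+y)+U(\lambda x+y)-U(x).$$
We know of no stability estimate for (1.1) when $d\ge3$.

We measure the distance to the optimal functions by
$$D(u)=\inf_{\lambda,y}E(u_{\lambda,y})=\inf_{\nu\in\mathcal M}\kappa\int\mathsf R_d\Big(\nabla\log\nu,\nabla\log\frac\rho\nu\Big)dx,\qquad h(\rho)=\inf_{\nu\in\mathcal M}\|\sqrt\rho-\sqrt\nu\|_{L^2(dx)} .$$

**Theorem 1.1.** *Let $d\ge2$, and let $c_d$ be the largest constant such that*
$$\log\int e^u\,d\mu-\int u\,d\mu+c_d\,D(u)\le E(u)\tag{1.2}$$
*for all compactly supported Lipschitz functions $u$. There is a universal constant $C$ such that*
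$$\frac1C\,\frac{\log d}d\le c_d\le C\,\frac{\log d}d .$$

**Theorem 1.2.** *There is a universal constant $c>0$ such that $\delta(u)\ge c\,h(\rho)^2$ for all $d\ge2$ and all compactly supported Lipschitz functions $u$.*

By invariance and Jensen's inequality, $\delta\le D$. Hence $c_dD\le\delta\le D$, and no remainder term can exceed ours by more than a factor depending on $d$. Both theorems extend to $W_\mu$; see the end of Section 3.2.

**Example.** If $d=2$, then $D(u)=\frac1{16\pi}\inf_\nu\int|\nabla\log(\rho/\nu)|^2dx$. Here (1.2) is known, with $c_2\ge\frac12$, from the sharp form of Aubin's inequality [2] proved by Gui and Moradifam [14]. See also [7] for $L^2$ stability on spheres. For any $d$, the bound $\mathsf R_d(X,Y)\ge|Y|^d/(2^{d-1}-1)$ of [16] shows that $\delta(u)$ controls $\inf_\nu\int|\nabla\log(\rho/\nu)|^d\,dx$.

The closest results concern Sobolev's inequality with exponent $p<d$. Sharp stability is due to Bianchi and Egnell [3] for $p=2$ and to Figalli and Zhang [13] in general. The order $1/d$ of the stability constant was found by Dolbeault, Esteban, Figalli, Frank and Loss [10] for $p=2$, and by Zhou and Zou [21] for each fixed $p$. Their constants depend on $p$ and do not cover the endpoint $p=d$.

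We first prove Theorem 1.2, following the scheme of [10]: a local estimate obtained by cutting $u$ into three ranges, and then a continuous rearrangement. As in [21], the rearrangement is a path of polarizations. Theorem 1.1 follows when the deficit is small. For larger deficits we use an idea of Eldan, Lehec and Shenfeld [11]: near equality in the logarithmic Sobolev inequality forces proximity to a Gaussian mixture.

Besides (1.1) and the Pólya–Szegő inequality, we use the following known facts.

**(A)** [17] For the uniform probability measure on $\mathbb S^{d-1}$, one has $\operatorname{Var}f\le\frac1{d-1}\int|\nabla f|^2$ and $\operatorname{Ent}f^2\le\frac2{d-1}\int|\nabla f|^2$.

**(B)** [8, proof of Theorem 2] Let $\sigma,\sigma'$ be compactly supported probability densities, with $\sigma^{1/q}$ Lipschitz. The Brenier map $\mathcal T$ from $\sigma$ to $\sigma'$ satisfies $d\int(\sigma')^{1/q}\le-\int\nabla\sigma^{1/q}\cdot\mathcal T$.

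**(C)** [6, 20] For a half-space $H$ with reflection $\varsigma$, the polarization $\rho^H$ equals $\max\{\rho,\rho\circ\varsigma\}$ in $H$ and $\min\{\rho,\rho\circ\varsigma\}$ outside $H$. If $0\le\rho\in L^1$, some sequence of iterated polarizations converges in $L^1$ to the symmetric decreasing rearrangement $\rho^*$.

**(D)** (Euclidean logarithmic Sobolev inequality.) For a probability density $\sigma$, let $\mathcal H(\sigma)=-\int\sigma\log\sigma$ and $\mathcal I(\sigma)=\int|\nabla\sigma|^2/\sigma$. Then $\mathcal H(\sigma)\ge\frac d2\log(2\pi v)+d-\frac v2\,\mathcal I(\sigma)$ for all $v>0$.

**(E)** [19] If $\gamma$ is Gaussian with covariance $v\,\mathrm{Id}$ and $k\ge1$, then $\|f-\int f\,d\gamma\|_{L^k(\gamma)}\le C\sqrt{kv}\,\|\nabla f\|_{L^k(\gamma)}$, with $C$ universal.

## 2. Proof of Theorem 1.2

### 2.1. Notation

Constants $C$, and those implicit in $\lesssim$, never depend on $d$. We write $x_\pm=\max\{\pm x,0\}$, $w=\log\rho$, $\Phi(x)=e^x-1-x$ and $\mathrm{KL}(\nu|\rho)=\int\nu\log(\nu/\rho)$. The norm of $L^2(\mu)$ is $\|\cdot\|$.

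Let $\mathcal X$ be the class of Lipschitz functions with $|\nabla u|=O(|x|^{-2})$ at infinity. Such a function has a limit $u_\infty$. The class is stable under truncation and under $u\mapsto u_{\lambda,y}$. Cutting off $u-u_\infty$ and mollifying extends (1.1) to $\mathcal X$.

For $x=r\theta$ with $|\theta|=1$, put
$$s=\frac{r^q}{1+r^q},\qquad m=s^{d-1}=\mu(B_r),\qquad z=(d-1)\,r^{-q}.$$
Then $d\mu=dm\,d\theta$, where $d\theta$ is the uniform probability measure. We write $\bar u(m)=\int u\,d\theta$. One computes
$$|\nabla U|=\frac{dqs}r,\qquad\kappa|\nabla U|^d=\frac\mu z,\qquad1-m\le\log\frac1m\le z\le\frac{1-m}m,\qquad m\,z'(m)=-1-\frac z{d-1}.\tag{2.1}$$

To $u\in\mathcal X$ we attach
$$b=\frac{|\nabla U+\nabla u|}{|\nabla U|},\qquad p=d\,\frac{\nabla U\cdot\nabla u}{|\nabla U|^2}=-zm\,\partial_mu,\qquad g^2=\frac{|\nabla_\theta u|^2}{d\,q^2s^2},\qquad R=b^d-1-p .$$
Thus $b^2=(1+p/d)^2+g^2/d$ and $E(u)=\int R\,d\mu/z$. We have
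$$g^2\le2R,\quad p_+^2\le4R,\quad|p|\lesssim\sqrt R+R,\quad|p|\le R+1,\quad b^d\le2R+2,\quad-p\le\tfrac12R+d.\tag{2.2}$$
The first bound follows from $b^d\ge1+\frac d2(b^2-1)$. For the next two, note that $R\ge|1+p/d|^d-1-p$. This convex function of $p$ is at least $p^2/4$ for $p\ge0$, and at least $p^2/8$ for $|p|\le\frac12$. The other bounds then follow from $R+p=b^d-1$, $p\ge-d(1+b)$ and $b^d-db\ge1-d$.

Similarly, $b^d\ge|1+p/d|^d+\frac12|1+p/d|^{d-2}g^2$ and Taylor's formula give
$$2R\ge(1-\varepsilon)(p^2/q+g^2)\qquad\text{if }|p|\le\varepsilon<1.\tag{2.3}$$

If $m\,\eta(m)$ is absolutely continuous on $[0,1]$ and vanishes at $0$, integration by parts along rays gives
$$\int\eta\,p\,\frac{d\mu}z=\int(m\eta)'\,u\,d\mu-\eta(1)\,u_\infty.\tag{2.4}$$
On a sphere where $\{u\ne0\}$ has measure $\alpha$, (A) and Jensen's inequality give
$$\int(u-\bar u)^2d\theta\le8\int g^2d\theta,\qquad\log\frac1\alpha\int u^2d\theta\le16\int g^2d\theta.\tag{2.5}$$

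Finally, for every $\nu=\nu_{\lambda,y}$,
$$\delta(u)=\kappa\int\big(|\nabla w|^d-|\nabla\log\nu|^d\big)dx+(w-\log\nu)_\infty=E(u_{\lambda,y})-\mathrm{KL}(\nu|\rho).\tag{2.6}$$
This is the invariance found in [4], and we include a short proof. By (2.4) with $\eta=1$ and a change of variables, the last two expressions equal $\delta(u_{\lambda,y})\ge0$. Call the middle one $F(\rho,\nu)$. Then $F(\nu,\mu)=-F(\mu,\nu)$, so both vanish. Hence $F(\rho,\mu)=F(\rho,\nu)+F(\nu,\mu)=F(\rho,\nu)$.

### 2.2. Negative values

**Lemma 2.1.** *Let $0<a\le\frac14$ and $0\le v\in\mathcal X$. Assume that $S=\{v>0\}$ satisfies $\mu(S)\le a/8$. For $(\vartheta,A)=(1,1)$ and for $(\vartheta,A)=(\frac12,d)$,*
$$\int v\,d\mu\le\vartheta E(-v)+A\int_S\min\Big\{1,\frac{8a(1-m)}m\Big\}\frac{d\mu}z+C\int_{S\cap\{m>a\}}(1+z)\,d\mu .$$

*Proof.* Let $p,R$ refer to $-v$; they vanish a.e. outside $S$. Denote the last integral by $\mathcal E$, and let $\alpha(m)=\int\mathbf 1_S\,d\theta$.

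Choose $m_0$ maximizing $\int_0^m\alpha-m/8$ on $[a,1]$. Since $\mu(S)\le a/8$, we have $m_0\le2a$. By maximality, $\int_{m_0}^m\alpha\le(m-m_0)/8$ for $m\ge m_0$. The convex function $k(m)=\frac{(m-m_0)_+^2}{m(1-m_0)^2}$ satisfies
$$k(1)=1,\quad k'\le4,\quad k'^2\le\frac{16k}m,\quad(m-m_0)k'\le2k,\quad0\le1-\frac km\le\min\Big\{1,\frac{8a(1-m)}m\Big\}.$$

Put $I=\int k'v\,d\mu$ and $\Sigma=\int\frac kmR\,\frac{d\mu}z$. By (2.4), and because $-p\le\vartheta R+A$,
$$\int v\,d\mu=I-\int\Big(1-\frac km\Big)p\,\frac{d\mu}z\le I-\vartheta\Sigma+\vartheta E(-v)+A\int_S\Big(1-\frac km\Big)\frac{d\mu}z .$$
It remains to show that $I\le\Sigma/2+C\mathcal E$.

Let $N(m)=\int_0^mk'\alpha$. The choice of $m_0$ gives $N\le k/4$. Hence $J=N(1)k-N$ satisfies $|J|\le\min\{k/4,\,4(1-m)\}$, and
$$I=\int_Sk'(v-\bar v)\,d\mu+N(1)\,I+\int_0^1J\,\bar v'\,dm .$$
By Young's inequality and (2.5), the first term is at most $\Sigma/8+C\mathcal E$. The second is at most $I/4$. For the third, use $|\bar v'|\le\frac1{mz}\int(R+\mathbf 1_S)\,d\theta$ and $|J|\lesssim mz\,\mathbf 1_{\{m>a\}}$ to get the bound $\Sigma/4+C\mathcal E$. Thus $\frac34I\le\frac38\Sigma+C\mathcal E$. ∎

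### 2.3. Small values

Let $\psi=s^{1/d}(1-s)^{1/q}$, and let $\Pi$ be the orthogonal projection of $L^2(\mu)$ onto the span of $1$, $d(1-s)-1$ and $\psi\theta_1,\dots,\psi\theta_d$. Up to constant factors, the last $d+1$ functions are the derivatives of $\log\nu_{\lambda,y}$ in $(\lambda,y)$ at $(1,0)$.

The variable $d(1-s)$ has mean $1$, variance at least $\frac13$ and fourth moment at most $24$. Also $d\psi\lesssim1+d(1-s)$, and $d\psi\gtrsim1$ for $\frac14<m<\frac12$. The $L^4$ and $L^2$ norms of linear functions on spheres are uniformly equivalent, so the same is true on the range of $\Pi$. By duality,
$$\|\Pi(f\mathbf 1_S)\|\lesssim\mu(S)^{1/4}\|f\|\qquad\text{for every measurable set }S.\tag{2.7}$$

**Lemma 2.2.** *There is a universal $K\in(0,\frac1{10}]$ such that $E(v)\ge\frac23\|v-\Pi v\|^2$ for all $v\in\mathcal X$ with $|v|\le K$.*

*Proof.* Write $f=f_0+f_1+f_2$ for the decomposition into spherical harmonics of degree $0$, $1$ and at least $2$. With $V=1/(dq^2s(1-s))$, put
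$$\mathcal A(f)=\frac1d\int s(1-s)|\partial_sf|^2d\mu,\qquad\mathcal B(f)=\int V(f_1^2+2qf_2^2)\,d\mu .$$
Then $\mathcal A(v)=\frac1q\int p^2\frac{d\mu}z$ and $\mathcal B(v)\le\int g^2\frac{d\mu}z$.

On functions of $s$, the form $\mathcal A(f)+\beta^2q^2\int Vf^2d\mu$ corresponds to the operator
$$-\frac1d\,s^{2-d}\big(s^{d-1}(1-s)f'\big)'+\frac{\beta^2f}{d\,s(1-s)} .$$
Let $\gamma\ge0$ solve $\gamma(\gamma+d-2)=\beta^2$. The functions $s^\gamma(1-s)^\beta P_n(s)$, where $P_n$ are the corresponding Jacobi polynomials, form a complete system of eigenfunctions. The eigenvalues are $N(N+d-1)/d$ with $N=n+\beta+\gamma$.

Our three components correspond to $\beta=0$, $1/q$ and $\sqrt{2/q}$. For these, $\gamma=0$, $\gamma=1/d$ and $\gamma\ge2/d$ respectively, so that $\beta+\gamma$ is $0$, $1$ and at least $\sqrt2$. Therefore
$$\mathcal A(f)+\mathcal B(f)\ge\sqrt2\,\|f-\Pi f\|^2.\tag{2.8}$$

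The energy $E=E(v)$ does not control $\mathcal A(v)$ uniformly in $d$, so we modify $v$. Fix $\varepsilon\in(0,\frac12)$. Let $\tilde v(m,\theta)$ be the truncation at $\pm K$ of
$$v(\tfrac12,\theta)+\int_{1/2}^m\mathbf 1_{\{|p|\le\varepsilon\}}\,\partial_mv .$$
By (2.2) and (2.3), $\mathcal A(\tilde v)+\mathcal B(v)\le2E/(1-\varepsilon)$. By Fubini's theorem and (2.2),
$$\|v-\tilde v\|^2\le2K\int|v-\tilde v|\,d\mu\le2K\int_{\{|p|>\varepsilon\}}|p|\,\frac{d\mu}z\lesssim\frac K\varepsilon\,E .$$

Choose $\zeta=\zeta(V)\in[0,1]$ with $\zeta=1$ for $V\le1/\varepsilon$, $\zeta=0$ for $V\ge e^{1/\varepsilon}/\varepsilon$, and $|V\zeta'(V)|\le\varepsilon$. Then $s(1-s)|\partial_s\zeta|^2/d\le4\varepsilon^2V$. Let $f=\tilde v_0+\zeta(\tilde v_1+\tilde v_2)$. Since $V$ is bounded on the support of $\zeta$, Young's inequality gives
$$\mathcal A(f)+\mathcal B(f)\le(1+C\varepsilon)\big(\mathcal A(\tilde v)+\mathcal B(v)\big)+C_\varepsilon\|v-\tilde v\|^2\le(2+C\varepsilon+C_\varepsilon K)\,E .$$
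Moreover,
$$\|f-v\|^2\le2\|v-\tilde v\|^2+2\varepsilon\,\mathcal B(v)\lesssim(\varepsilon+K/\varepsilon)\,E .$$
Apply (2.8) to $f$ and use $\|v-\Pi v\|\le\|f-\Pi f\|+\|f-v\|$. As $\sqrt2<\frac32$, it suffices to choose first $\varepsilon$ and then $K$ small. ∎

The constant $K$ is fixed from now on.

### 2.4. Positive values

Let $\sigma\ge0$ have mass $\beta>0$, with $\sigma^{1/q}$ Lipschitz and compactly supported. Apply (B) to $\sigma/\beta$ and
$$\sigma'(y)=\frac{\min\{1,|y|^{-d}\}}{(d+1)\,\omega}\,\mathbf 1_{\{|y|<e\}}.$$
Since $(\sigma')^{1/q}=((d+1)\omega)^{1/d}\max\{1,|y|\}\,\sigma'$, the function $T=\max\{1,|\mathcal T|\}\in[1,e]$ satisfies
$$\int T\sigma\,dx\le(\kappa\beta)^{1/d}\int T\,\sigma^{-1/d}|\nabla\sigma|\,dx.\tag{2.9}$$

**Lemma 2.3.** *Consider a sequence of dimensions and of functions $u\in\mathcal X$ with $\int e^ud\mu=1$. Assume that $0<h:=\|e^{u/2}-1\|\to0$ and $E(\max\{u,-K\})\lesssim h^2$. Then*
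$$\int_{\{|u|>K\}}\frac{d\mu}{1+z}=o(h^2),\qquad\int_{\{u>K\}}e^u\,d\mu=o(h^2).$$

*Proof.* Let $b,p,R$ refer to $\max\{u,-K\}$, and put $v=|\max\{u,-K\}|$. We have $\int v\,d\mu\lesssim h$ and $\mu(v>K/4)\lesssim h^2$.

*Step 1: measure of the large values.* For some $m'\in[\frac14,\frac12]$ we have $\bar v(m')\lesssim h$. Integrate $|\bar v'|\lesssim\frac1{mz}\int(\sqrt R+R)\,d\theta$ from $m'$. The Cauchy–Schwarz inequality and $z\ge1-m$ give
$$\bar v(m)\lesssim\frac hm\Big(1+\log\frac1{1-m}\Big).\tag{2.10}$$
Fix $a>0$. On the spheres with $a<m<1-h^3$, we have $z\le1/a$, and the measure of $\{v>K/4\}$ tends to $0$ uniformly. The second inequality in (2.5), applied to $(v-K/4)_+$, yields
$$\mu(v>K/2,\ m>a)=o(h^2).\tag{2.11}$$
Since $z\ge\log(1/a)$ for $m\le a$, and $a$ is arbitrary, the first claim follows.

Now apply (2.4) to $\min\{(u-K/4)_+,K/4\}$ with $\eta=\sqrt{1+z}-1\le\sqrt z$. By (2.1), $(m\eta)'\ge\frac12\sqrt{1+z}-1$. Hence
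$$\int_{\{u>K/2\}}\sqrt{1+z}\,d\mu\lesssim\int_{\{u>K/4\}}\big(1+\sqrt{R/z}\big)\,d\mu\lesssim h^2 .$$
Together with (2.11), this gives
$$\int_{\{u>K/2\}}(1+\log_+z)\,d\mu=o(h^2).\tag{2.12}$$

*Step 2: a cut-off.* Define
$$\ell=\frac14\log_+\frac{h^3}{1-m},\qquad\chi=\min\Big\{1,\frac2K\Big(u-\ell-\frac K2\Big)_+\Big\},\qquad S=\{\chi>0\},\qquad L=\{0<\chi<1\}.$$
The function $\chi$ has compact support. By (2.10), eventually $\bar v\le K/4+\ell$ for $m\ge\frac12$. On that part of $S$ we therefore have $v-\bar v\ge K/4$. From (2.5), (2.2) and (2.12) we get
$$\int_S(1+b^d)\,\frac{d\mu}z\lesssim h^2,\qquad\int_Se^{2\ell}d\mu\le\mu(S)+2h^3=o(h^2).\tag{2.13}$$

Put $\xi=d(b-1)\ge p$ and $W=e^\ell z^{-1/d}$. We have
$$z^{-1/d}\xi=d\big((b^d/z)^{1/d}-1\big)+d\big(1-z^{-1/d}\big)\le2\sqrt{b^d/z}+\log_+z .$$
Also $z^{-1/d}\le1+z^{-1/2}$, and eventually $\ell=0$ where $z>1$. Thus (2.12), (2.13) and the Cauchy–Schwarz inequality give $\int_SW(1+\xi_+)\,d\mu=o(h^2)$.

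To control $p_-$, apply (2.4) to $\chi$ with $\eta=zW$. By (2.1), $(mz^{1/q})'\ge-z^{-1/d}$. Since $\ell$ is nondecreasing, $(m\eta)'\ge-W$. Therefore
$$\frac2K\int_LW\,(p+zm\ell')\,d\mu\ge-\int_SW\,d\mu,\qquad\text{where }0\le zm\ell'\le\tfrac14 .$$
With $\Theta=1+\xi_++p_-$, we conclude that
$$\int_LW\Theta\,d\mu=o(h^2).\tag{2.14}$$

*Step 3: transport.* Let $\sigma=\rho\chi^4$ and $\beta=\int\sigma\le1$. Since $\int_{\{u>K\}}e^ud\mu\le\beta+Ch^3$, it suffices to prove that $\beta=o(h^2)$. We may assume $\beta>0$.

On $L$, with $A=\chi+8/K$,
$$\nabla\sigma=\rho\chi^3\Big(\chi\nabla U+A\nabla u-\frac8K\nabla\ell\Big),\qquad|\nabla\ell|\le\frac{|\nabla U|}{4d},$$
$$\frac{|\chi\nabla U+A\nabla u|^2}{|\nabla U|^2}=\chi^2+\frac{2\chi Ap}d+A^2\Big(\frac{2(\xi-p)}d+\frac{\xi^2}{d^2}\Big).$$
Each of $|p|$, $|\xi|$ and $\xi-p$ is at most $\Theta$. So the square root of the last expression is at most $\chi+C\Theta/(d\chi)$. Using $\chi^{4-4/d}\le\chi^4+1/d$ and $1\le b+\Theta/d$, we obtain, a.e. on $S$,
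$$\sigma^{-1/d}|\nabla\sigma|\le\rho^{1/q}\,|\nabla U|\,\Big(\chi^4b+\frac Cd\,\Theta\,\mathbf 1_L\Big).$$

Insert this in (2.9), and set $B=(\beta e^{-u}/z)^{1/d}\,b$. By (2.1), and since $1-B^d\le d(1-B)$,
$$\int T\sigma\,(1-B^d)\,dx\le d\int T\sigma\,(1-B)\,dx\lesssim\int_LW\Theta\,d\mu .$$
By (2.13), $\int T\sigma B^d\,dx\le e\beta\int_Sb^d\,d\mu/z\lesssim\beta h^2$. Hence (2.14) gives $(1-Ch^2)\beta\le o(h^2)$. ∎

### 2.5. The local estimate

**Proposition 2.4.** *There are universal constants $\varepsilon_0,c_0>0$ such that $\delta(u)\ge c_0\,h(\rho)^2$ whenever $u\in\mathcal X$ and $h(\rho)\le\varepsilon_0$.*

*Proof.* Otherwise there is a sequence of dimensions and functions with $0<h=h(\rho)\to0$ and $\delta(u)=o(h^2)$. The infimum defining $h$ is attained, because $\sqrt{\nu_{\lambda,y}}\rightharpoonup0$ in $L^2$ as $|\log\lambda|+|y|\to\infty$. By (2.6), we may assume that it is attained at $\mu$ and that $\int e^ud\mu=1$. Then $\delta(u)=E(u)-\int\Phi(u)\,d\mu$. By minimality, $f=2(e^{u/2}-1)$ satisfies $\Pi f=\int f\,d\mu=-h^2$.

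Let $\hat u=\max\{u,-K\}$ and $v=(u+K)_-$. Then $E(u)=E(\hat u)+E(-v)$ and $\Phi(u)=\Phi(\hat u)+v-(e^{-K}-e^u)_+$. Lemma 2.1 with $a=\frac14$ and $\vartheta=1$ gives
$$\delta(u)\ge E(\hat u)-\int\Phi(\hat u)\,d\mu+\int(e^{-K}-e^u)_+\,d\mu-C\int_{\{u<-K\}}\frac{d\mu}{1+z}.\tag{2.15}$$
Since $\Phi(\hat u)\lesssim f^2$, this shows that $E(\hat u)\lesssim h^2$. So Lemma 2.3 applies.

Let $u_1=\min\{\hat u,K\}$. We have $|u_1-f|\le K|u_1|$ where $|u|\le K$, and $|u_1-f|\lesssim|f|$ elsewhere. By (2.7), $\|\Pi u_1\|\le K\|u_1\|+o(h)$. Moreover $E(\hat u)\ge E(u_1)$ and $\Phi(u_1)\le\frac12e^Ku_1^2$. As $\frac23(1-K^2)-\frac12e^K\ge\frac1{10}$, Lemmas 2.2 and 2.3 turn (2.15) into
$$\delta(u)\ge\frac1{10}\|u_1\|^2+\int(e^{-K}-e^u)_+\,d\mu-o(h^2).$$
On the other hand, $f^2\lesssim u_1^2+(e^{-K}-e^u)_++e^u\mathbf 1_{\{u>K\}}$. Hence $h^2\lesssim\delta(u)+o(h^2)$, a contradiction. ∎

### 2.6. From local to global

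Let $u$ be Lipschitz with compact support. Define $t(m)$ by $\rho^*(B_{e^{t(m)}})=m$, and put
$$j(m)=1/t'(m)=d\,\omega\,r^d\rho^*(r),\qquad r=e^{t(m)}.$$
Let $t_0$ and $j_0=d(m-m^q)$ be the same functions for $\mu$. The function $j_0$ is concave, and $m(1-m)\le j_0\le1$.

**Lemma 2.5.** *We have $\displaystyle\delta(u)\ge\int_0^1\Big(\frac{j_0}j-1-\log\frac{j_0}j\Big)dm$.*

*Proof.* Outside a ball, $\rho^*=\rho$. By (2.6) and the Pólya–Szegő inequality for $(w-\tau)_+$, with $\tau$ very negative, we may assume that $\rho=\rho^*$.

In the variable $t=\log r$, the measure $\kappa|\nabla w|^d\,dx$ becomes $q\,(|w_t|/(dq))^d\,dt$. Let $M(t)=\rho(B_{e^t})$ and $M_0(t)=\mu(B_{e^t})$. Young's inequality gives
$$q\Big(\frac{|w_t|}{dq}\Big)^d\ge-Mw_t-d\,M^q,$$
with equality for $(U,M_0)$. Integrate by parts in (2.6). The boundary term cancels $(w-U)_\infty$, and so
$$\delta(u)\ge\int\rho\log\rho-\int\mu\log\mu-d\int_{\mathbb R}(M^q-M_0^q)\,dt=\int_0^1\Big(\log\frac j{j_0}-j_0'\,(t-t_0)\Big)dm .$$
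The function $t-t_0$ is bounded, and $j_0$ vanishes at $0$ and $1$. One more integration by parts gives the claim. ∎

It follows that $h(\rho^*)\to0$ as $\delta(u)\to0$, uniformly in $d$. Indeed, Lemma 2.5 gives $j_0/j\to1$ in $L^1(0,1)$. After a dilation we have $t(\frac12)=t_0(\frac12)$, and then $t-t_0\to0$ locally uniformly. The bounds on $j_0$ and its concavity show that $\Psi=M_0\circ t$ converges locally uniformly to the identity, and that $\Psi'=j_0(\Psi)/j\to1$ in measure. Hence $\int\sqrt{\rho^*\mu}=\int_0^1\sqrt{\Psi'}\,dm\to1$.

Choose a universal $\delta_0\in(0,c_0\varepsilon_0^2)$ such that $\delta(u)\le\delta_0$ implies $h(\rho^*)<\varepsilon_0$. If $\delta(u)>\delta_0$, Theorem 1.2 follows from $h^2\le2$. Assume therefore that $\delta(u)\le\delta_0$.

Polarization preserves the condition $\log(\rho/\mu)\in\mathcal X$ and the limit of $\rho/\mu$ at infinity. It also preserves the sum of the values of $|\nabla w|^d$ at two reflected points. By (2.6), it preserves the deficit.

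Next, slide the boundary of $H$ in from infinity. By Scheffé's lemma, this joins $\rho$ to $\rho^H$ by an $L^1$-continuous path of polarizations. By (C), finitely many such paths join $\rho$ to a density with $h<\varepsilon_0$, and the deficit is constant along the way. If $h(\rho)>\varepsilon_0$, some density on the path has $h=\varepsilon_0$. Proposition 2.4 then gives $\delta(u)\ge c_0\varepsilon_0^2$, which is false. So $h(\rho)\le\varepsilon_0$, and Proposition 2.4 completes the proof of Theorem 1.2. ∎

## 3. Proof of Theorem 1.1

### 3.1. Small deficit

Write $\delta=\delta(u)$ and $D=D(u)$. Assume that $\delta\le\delta_1d^{-1/10}$, where $\delta_1>0$ is a small universal constant. By Theorem 1.2, after replacing $u$ by some $u_{\lambda,y}$ plus a constant, we have $\int e^ud\mu=1$ and $\|e^{u/2}-1\|^2\lesssim\delta$. Let $v=(u+1)_-$ and $S=\{v>0\}$. Then $\mu(S)\lesssim\delta$, and
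$$E(u)=\delta+\int\Phi(u)\,d\mu\le C\delta+\int v\,d\mu .$$

For $\delta_1$ small, Lemma 2.1 applies with $a=\frac14d^{-1/10}$ and $\vartheta=\frac12$. By (2.1), $z\le1/a$ for $m>a$. Treating $m\le\sqrt a$ and $m>\sqrt a$ separately, we also get
$$\frac1z\min\Big\{1,\frac{8a(1-m)}m\Big\}\le\max\Big\{\frac2{\log(1/a)},\,8\sqrt a\Big\}\lesssim\frac1{\log d}.$$
Hence $\int v\,d\mu\le\frac12E(u)+C\frac d{\log d}\,\delta$. We conclude that $D\le E(u)\lesssim\frac d{\log d}\,\delta$.

### 3.2. Large deficit

Since $\frac56+\frac1{10}<1$, the next result gives $D\lesssim\frac d{\log d}\,\delta$ when $\delta>\delta_1d^{-1/10}$. It thus completes the proof of the lower bound on $c_d$.

**Proposition 3.1.** *Every compactly supported Lipschitz function $u$ satisfies $D\lesssim\delta+d^{5/6}\log d$.*

*Proof. Step 1: a gradient bound.* Let $\Lambda=q\,(8d(1+D))^{1/d}$. For every probability density $\sigma\le1/(\omega r^d)$,
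$$\|\nabla w\|_{L^{d/2}(\sigma)}\le d\Lambda/r.\tag{3.1}$$
Indeed, (2.1) and $b^d\le2R+2$ give, for $\nu=\nu_{\lambda,y}$,
$$|\nabla w|^d\le2\Big(\frac{dq}{|x-y|}\Big)^d+2\,\mathsf R_d\Big(\nabla\log\nu,\nabla\log\frac\rho\nu\Big).$$
Take square roots, and use $\int|x-y|^{-d/2}d\sigma\le2r^{-d/2}$ and the Cauchy–Schwarz inequality. This yields
$$\int|\nabla w|^{d/2}d\sigma\le\Big(\frac{dq}r\Big)^{d/2}\Big(2\sqrt2+\sqrt{2d\,E(u_{\lambda,y})}\Big).$$
Taking the infimum over $(\lambda,y)$ proves (3.1).

*Step 2: averages over balls.* For $B=B(y,e^t)$, let
$$G(y,t)=\frac1{|B|}\int_Bw\,dx+\log|B|=-\mathrm{KL}\big(\mathbf 1_B/|B|\,\big|\,\rho\big),\qquad G^*=\sup G .$$
By (3.1), $|\partial_tG-d|\le d\Lambda$. Hence
$$G(y,t_1+t)\ge G(y,t_1)-d(\Lambda-1)\,t_+-2d\Lambda\,t_- .$$
The measure $\mu$ is the mixture of the uniform laws on the balls $B_{e^t}$, where $t$ has distribution function $(1+e^{-qt})^{-d}$. For this law, $\mathbb E\,t_+\lesssim\log d$ and $\mathbb E\,t_-\le2^{1-d}$. Use (2.6) with $\lambda=e^{t_1}$ and the convexity of $\mathrm{KL}$, and optimize over $(y,t_1)$. We obtain
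$$D\le\delta-G^*+Cd(\Lambda-1)\log d+C\Lambda.\tag{3.2}$$

*Step 3: a rough estimate.* Lemma 2.5 gives $1+\delta\ge\frac12\int_0^1j_0/j$, and $\int_0^1j_0\ge\frac16$. So $j\ge1/(12(1+\delta))$ somewhere. In other words, there are $\tau$ and $r$ with
$$|\{w\ge\tau\}|\ge\omega r^d,\qquad Z_0:=e^\tau\omega r^d\ge\frac1{12\,d\,(1+\delta)} .$$
Let $X$ and $X'$ be independent and uniform on $\{w\ge\tau\}$ and $B_r$ respectively. For $0\le t\le1$, the density of $X+tX'$ is at most $1/(\omega r^d)$. By (3.1), $\mathbb E\,w(X+X')\ge\tau-d\Lambda$. Hence $G^*\ge\log Z_0-d\Lambda$.

Now (3.2) gives $D\lesssim\delta+d\Lambda\log d$. As $\Lambda\lesssim\sqrt{1+D}$, we get $D\lesssim\delta+d^3$. This proves the proposition if $d$ is bounded or if $\delta\ge d^3$. We may thus assume that $d$ is large and $\delta\le d^3$. Then
$$d(\Lambda-1)\lesssim\log d,\qquad\log(1/Z_0)\lesssim\log d .$$
By (3.2), it remains to prove that $G^*\ge-Cd^{5/6}\log d$.

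*Step 4: near equality in (D).* Consider the probability density
$$\sigma=Z^{-1}\exp\big(\tau-(1+d^{-1/2})(\tau-w)_+\big).$$
Here $Z_0\le Z\le1$, so $\sigma\le1/(\omega r^d)$. Since $d$ is large, $\sigma$ has a finite second moment. We have $\int\exp(d^{-1/2}(\tau-w)_+)\,d\sigma\le1/Z$, so Jensen's inequality gives
$$\int(\tau-w)_+\,d\sigma\lesssim\sqrt d\,\log d,\qquad\mathcal H(\sigma)\le-\tau+C\sqrt d\,\log d.\tag{3.3}$$
Define $v>0$ by $\sqrt{d\,v}=r/((1+d^{-1/2})\Lambda)$. By (3.1), $\mathcal I(\sigma)\le d/v$. Moreover,
$$\log\big(\omega\,(d\,v)^{d/2}\big)\ge-\tau-C\sqrt d.\tag{3.4}$$
Since $\omega\le(2\pi e/d)^{d/2}$, it follows that
$$\mathcal H(\sigma)\le\frac d2\log(2\pi ev)+\Delta,\qquad\Delta=C\sqrt d\,\log d .$$

*Step 5: a Gaussian mixture.* Put $V=d^{1/6}v$ and $v'=vV/(v+V)$. Let $X$ now have law $\sigma$, and let $Y$ be $X$ plus an independent centered Gaussian vector of covariance $V\,\mathrm{Id}$. Let $\sigma_Y$ be the conditional law of $X$ given $Y$. Then
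$$\mathbb E\,\mathcal I(\sigma_Y)=\mathcal I(\sigma)+d/V\le d/v',$$
and (D) gives $\mathbb E\,\mathcal H(\sigma_Y)\ge\frac d2\log(2\pi ev')$. By the chain rule for entropy,
$$\mathcal H(Y)=\mathcal H(\sigma)+\frac d2\log(2\pi eV)-\mathbb E\,\mathcal H(\sigma_Y)\le\frac d2\log\big(2\pi e(v+V)\big)+\Delta .$$
Applying (D) again, we find $\mathcal I(Y)\ge(d-2\Delta)/(v+V)$.

If $f$ is the density of $Y$, then $\hat X:=\mathbb E[X|Y]=Y+V\,\nabla\log f(Y)$. Therefore
$$\mathbb E|X-\hat X|^2=d\,V-V^2\,\mathcal I(Y)\le d\,v'+\frac{2V^2\Delta}{v+V}.$$
Let $\gamma_y$ be the Gaussian law with mean $y$ and covariance $v'\,\mathrm{Id}$, and let $\hat\sigma=\mathbb E\,\gamma_{\hat X}$. By convexity,
$$\mathrm{KL}(\sigma|\hat\sigma)\le\mathbb E\,\mathrm{KL}(\sigma_Y|\gamma_{\hat X})=-\mathbb E\,\mathcal H(\sigma_Y)+\frac d2\log(2\pi v')+\frac{\mathbb E|X-\hat X|^2}{2v'}\le\frac Vv\,\Delta=:k .$$
Here $k=Cd^{2/3}\log d$, which lies in $[1,d/2]$ for large $d$.

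*Step 6: conclusion.* The density $\gamma_y$ satisfies the assumption of (3.1) with radius $\sqrt{d\,v'/e}$. By (E), there is a universal $C_1$ with
$$\Big\|w-\int w\,d\gamma_y\Big\|_{L^k(\gamma_y)}\le C_1\sqrt{kd}.$$
Let $w^\sharp=\sup_y\int w\,d\gamma_y$ and $\Omega=\{w\ge w^\sharp+e^4C_1\sqrt{kd}\}$. Markov's inequality gives $\hat\sigma(\Omega)\le e^{-4k}$. By the entropy inequality,
$$4k\,\sigma(\Omega)\le\mathrm{KL}(\sigma|\hat\sigma)+\log\int e^{4k\mathbf 1_\Omega}\,d\hat\sigma\le k+\log2 .$$
So $\sigma(\Omega)\le\frac12$. Comparing with (3.3), we obtain $w^\sharp\ge\tau-Cd^{5/6}\log d$.

Finally, $\gamma_y$ is a mixture of uniform laws on balls $B(y,\varrho)$, where $\varrho^2/v'$ has the law $\chi^2_{d+2}$. Since $\mathbb E\,\varrho^{-2}=1/(d\,v')$, Jensen's inequality and (3.4) give
$$G^*\ge w^\sharp+\log\big(\omega\,(d\,v')^{d/2}\big)\ge w^\sharp-\tau-C\sqrt d-\tfrac12d^{5/6}\ge-Cd^{5/6}\log d .\qquad∎$$

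To pass to $W_\mu$, let $u_n\in C_c^\infty$ converge to $u$ in that space. Inequality (1.1) for $2u_n$ shows that $e^{u_n}$ is uniformly integrable. Hence $\rho_n\to\rho$ in $L^1$ and $\delta(u_n)\to\delta(u)$, which extends Theorem 1.2. If $\nu_n$ nearly realizes $D(u_n)$, then $\int\sqrt{\nu_n\rho_n}\ge e^{-\mathrm{KL}(\nu_n|\rho_n)/2}$ is bounded below by a positive constant. The parameters of $\nu_n$ therefore stay in a compact set, and Fatou's lemma gives (1.2) for $u$.

### 3.3. Optimality

Since $\delta\le D$, we have $c_d\le1$, and we may assume that $d$ is large. Let $a=d^{-6}$, let $B$ be the centered ball with $\mu(B)=a$, and take
$$u=-\big(U-U|_{\partial B}\big)_+ .$$
Thus $\rho$ is obtained by flattening the top of $\mu$ and normalizing. We have $\|\rho-\mu\|_{L^1}\le2a$, and (2.6) gives $\delta(u)\le-\log(1-a)\le2a$.

We claim that $E(u_{\lambda,y})\gtrsim ad/\log d$ for all $(\lambda,y)$. We may assume that $E(u_{\lambda,y})\le ad$. Let $\nu=\nu_{\lambda,y}$. By (2.6) and Pinsker's inequality, $\varepsilon:=\|\nu-\mu\|_{L^1}\lesssim d^{-5/2}$.

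Let $r_1$ satisfy $\mu(B_{r_1})=\frac12$; by (2.1), $r_1\lesssim d$. The largest masses that $\mu$ and $\nu$ give to a ball of radius $r_1$ are $\frac12$ and $\mu(B_{r_1/\lambda})$. They differ by at most $\varepsilon$. Since $j_0\ge m(1-m)$, we get $|\log\lambda|\lesssim\varepsilon$.

If $y\ne0$, comparing the masses of $\{x\cdot y<0\}$ gives $\mu(|x_1|<|y|/\lambda)\le2\varepsilon$. The function $r\mapsto\mu(|x_1|<r)$ is concave and is at least $\frac12$ at $r_1$. Hence $|y|\lesssim d\varepsilon$.

Both $|\nabla U|$ and $|x\cdot\nabla U|$ are at most $2d$. It follows that $|\log(\nu/\mu)|\lesssim d^2\varepsilon\lesssim d^{-1/2}$ everywhere. In particular $\nu(B)\ge a/2$, so the ball $B'=(B-y)/\lambda$ satisfies $\mu(B'\cap\{m>a/4\})\ge a/4$. On $\{m>a/4\}$ we have
$$z\le(d-1)\big((4/a)^{1/(d-1)}-1\big)\lesssim\log d .$$
Since $\nabla\rho=0$ in $B$ and $\mathsf R_d(X,-X)=(d-1)|X|^d$,
$$E(u_{\lambda,y})\ge(d-1)\,\kappa\int_B|\nabla\log\nu|^d\,dx=(d-1)\int_{B'}\frac{d\mu}z\gtrsim\frac{a\,d}{\log d}.$$
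This proves the claim. Therefore $c_d\le\delta(u)/D(u)\lesssim(\log d)/d$, and the proof of Theorem 1.1 is complete. ∎

We have not computed the universal constants. The exact value of $c_d$, and the existence of a limit of $d\,c_d/\log d$, are left open.

## References

1. M. Agueh, S. Boroushaki, N. Ghoussoub, *A dual Moser–Onofri inequality and its extensions to higher dimensional spheres*, arXiv:1501.01267.
2. T. Aubin, *Meilleures constantes dans le théorème d'inclusion de Sobolev et un théorème de Fredholm non linéaire pour la transformation conforme de la courbure scalaire*, J. Funct. Anal. 32 (1979).
3. G. Bianchi, H. Egnell, *A note on the Sobolev inequality*, J. Funct. Anal. 100 (1991).
4. N. Borgia, S. Cingolani, R. Fiñana, G. Mancini, *Extremals for singular Onofri type inequality in weighted Sobolev spaces*, arXiv:2610.15195.
5. N. Borgia, S. Cingolani, G. Mancini, *On the equivalence between an Onofri-type inequality by Del Pino–Dolbeault and the sharp logarithmic Moser–Trudinger inequality*, arXiv:2408.04335.
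6. F. Brock, A. Yu. Solynin, *An approach to symmetrization via polarization*, Trans. Amer. Math. Soc. 352 (2000).
7. L. Chen, G. Lu, H. Tang, *Sharp stability of log-Sobolev and Moser–Onofri inequalities on the sphere*, arXiv:2210.06727.
8. D. Cordero-Erausquin, B. Nazaret, C. Villani, *A mass-transportation approach to sharp Sobolev and Gagliardo–Nirenberg inequalities*, Adv. Math. 182 (2004).
9. M. del Pino, J. Dolbeault, *The Euclidean Onofri inequality in higher dimensions*, Int. Math. Res. Not. (2013); arXiv:1201.2162.
10. J. Dolbeault, M. J. Esteban, A. Figalli, R. L. Frank, M. Loss, *Sharp stability for Sobolev and log-Sobolev inequalities, with optimal dimensional dependence*, Camb. J. Math. 13 (2025).
11. R. Eldan, J. Lehec, Y. Shenfeld, *Stability of the logarithmic Sobolev inequality via the Föllmer process*, arXiv:1903.04522.
12. P. Esposito, *A classification result for the quasi-linear Liouville equation*, Ann. Inst. H. Poincaré Anal. Non Linéaire 35 (2018).
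13. A. Figalli, Y. R.-Y. Zhang, *Sharp gradient stability for the Sobolev inequality*, Duke Math. J. 171 (2022).
14. C. Gui, A. Moradifam, *The sphere covering inequality and its applications*, Invent. Math. 214 (2018).
15. N. Lam, G. Lu, *Weighted Moser–Onofri–Beckner and logarithmic Sobolev inequalities*, J. Geom. Anal. 28 (2018).
16. P. Lindqvist, *On the equation $\operatorname{div}(|\nabla u|^{p-2}\nabla u)+\lambda|u|^{p-2}u=0$*, Proc. Amer. Math. Soc. 109 (1990).
17. C. E. Mueller, F. B. Weissler, *Hypercontractivity for the heat semigroup for ultraspherical polynomials and on the $n$-sphere*, J. Funct. Anal. 48 (1982).
18. E. Onofri, *On the positivity of the effective action in a theory of random surfaces*, Comm. Math. Phys. 86 (1982).
19. G. Pisier, *Probabilistic methods in the geometry of Banach spaces*, in Lecture Notes in Math. 1206, Springer, 1986.
20. J. Van Schaftingen, *Explicit approximation of the symmetric rearrangement by polarizations*, arXiv:0902.0637.
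21. Y. Zhou, W. Zou, *Gradient stability for the Sobolev inequality with optimal dimensional dependence*, arXiv:2611.16946.
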